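\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dir}{\slashed{\nabla}}

\begin{document}

\begin{center}
{\Large\bf Conformal Killing Currents for Shift Symmetric\\[3pt] Bosons and Fermions of Any Spin in (A)dS Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A shift symmetric field on (anti-) de Sitter space has a conserved field strength, and contracting it with conformal Killing tensors gives many more currents than there are shift symmetries. Hinterbichler, Saha and Yan conjectured, for symmetric tensor fields, that one branch of these currents reproduces the Noether currents and that the others are trivial. We prove this for every spin and level in every dimension $D\geq 3$, and extend it to bosons and fermions of arbitrary Young symmetry. The proportionality constant and the improvement term relating the two sets of currents are found in closed form. The trivial currents all have shift invariant improvement terms, and for fermions they include half of the distinguished branch. We also show that the Noether currents are non-trivial, and that no other finite multiplet of non-trivial conserved currents is linear in the field.
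\end{abstract}

\tableofcontents

\section{Introduction}

Noether's theorem determines the current of a continuous symmetry only up to an improvement term. We write $J^\mu\simeq J'^\mu$ when
\be J^\mu-J'^\mu=\nabla_\nu I^{\mu\nu} \ee
on shell, with $I^{\mu\nu}$ antisymmetric and built locally from the fields, and we call $J^\mu$ trivial if $J^\mu\simeq0$. A theory can therefore appear to have more conservation laws than symmetries.

This happens for the shift symmetric fields on (anti-) de Sitter space ((A)dS) \cite{Bonifacio:2018zex}. For each spin $s$ there is a sequence of masses, labelled by a level $k=0,1,2,\ldots$, at which the free field is invariant under shifts by a finite set of modes $\zeta$. With $r=s+k$, these modes form the representation $[r,s]$ of the isometry algebra. Their Noether currents are
\be \cJ^\mu=\phi_{\mu_1\cdots\mu_s}\nabla^\mu\zeta^{\mu_1\cdots\mu_s}-\nabla^\mu\phi_{\mu_1\cdots\mu_s}\,\zeta^{\mu_1\cdots\mu_s}\,. \label{noetherintro}\ee
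The symmetric traceless part of $\nabla^{k+1}\phi$ is a shift invariant, divergenceless field strength $F$. Any conformal Killing tensor (CKT) $\xi$ of rank $r$ then gives another conserved current,
\be J^\mu=F^{\mu\mu_1\cdots\mu_r}\xi_{\mu_1\cdots\mu_r}\,. \label{cktintro}\ee
The CKTs fall into branches $[r,l]$ with $l=0,\ldots,r$. Hinterbichler, Saha and Yan \cite{HSY} conjectured that $J\simeq0$ for $l\neq s$, and that $J\simeq c\,\cJ$ for $l=s$. They verified this for $s\leq2$ and $r\leq3$ by solving for the improvement terms case by case. They also suggested that something similar should hold for the mixed symmetry \cite{Hinterbichler:2022vcc} and fermionic \cite{Bonifacio:2023prb} shift symmetric fields.

The $k=0$ vector shows the two mechanisms that we will use. Here $F_{\mu\nu}=\nabla_{(\mu}A_{\nu)}$ and $J^\mu=F^{\mu\nu}\xi_\nu$. Consider the tensor
\be I^{\mu\nu}=\nabla^\nu F^{\mu\rho}\,\xi_\rho-F^{\mu\rho}\nabla^\nu\xi_\rho-(\mu\leftrightarrow\nu)\,. \ee
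Its divergence is $J^\mu$ times the difference between the quadratic Casimirs of the isometry algebra on $\xi$ and on $F$. For the conformal Killing vectors that are gradients, this gives
\be \nabla_\nu I^{\mu\nu}=-(D-2)H^2J^\mu\,, \ee
where $1/H$ is the dS radius, so these currents are trivial. For Killing vectors the two Casimirs agree and the argument says nothing. In that case we rearrange the derivatives instead, and find
\be J^\mu=-\tfrac12\cJ^\mu+\nabla_\nu\big(A^{[\mu}\xi^{\nu]}\big)\,. \ee

In general, a mismatch of Casimirs removes every branch but one. On the remaining branch, the rearrangement becomes a recursion in the number of derivatives, which can be solved exactly. For a spin $s$ boson at level $k$ the result is
\be c=-\frac{s!\,k!\,(k+1)!}{(s+k+1)!}\,H^{2k}\prod_{j=0}^{k-1}(D+2s-1+2j)\,. \label{cboson}\ee
This never vanishes, and we will see that $\cJ$ is never trivial, so the conjecture holds in full. The same formula holds for mixed symmetry bosons, with $s$ the length of the top row, and there is a similar one for fermions. The complete statement is the theorem in section \ref{corrsec}.

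Several of the tools are familiar. The Casimir argument is a version of Wigner's lemma in Lie algebra cohomology \cite{BW}. We use the operator algebra of constant curvature spaces in the spirit of \cite{Hallowell:2005np}. The tower of derivatives in section \ref{towersec} is one edge of the Weyl module described in \cite{Hinterbichler:2024vyv}, and on the sphere its coefficients are a case of the eigenvalue formulas of \cite{Branson}. The idea of building transverse projectors from Casimirs, used in section \ref{noethersec}, comes from \cite{Kuzenko:2019,Hutchings:2021,Hutchings:2024}.

We use dS signs. The AdS results follow from $H^2\to-1/L^2$, working on the universal cover, and all fields are complexified. We assume $D\geq3$ throughout. In $D=2$ the CKTs form an infinite dimensional space and play a different role \cite{Farnsworth:2024yeh,Lindwasser}.

\section{Conformal Killing Tensors on dS$_D$}

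\subsection{Fields}

Let $p=\lfloor(D-1)/2\rfloor$ and let $\lambda=[s_1,\ldots,s_p]$ be a Young tableau with $|\lambda|$ boxes, empty rows allowed. These tableaux cover all massive spins, since taller ones are dual to them or carry no degrees of freedom \cite{Hinterbichler:2024vyv}. Set $\epsilon=0$ for bosons and $\epsilon=1$ for fermions, which carry an additional Dirac index. We write
\be s=s_1\,,\qquad r=s+k\,,\qquad \sigma=s_2+\cdots+s_p\,. \ee

We use the symmetric convention for tableaux and contract the indices of row $i$ with an auxiliary vector $u_i$. With $\partial_i=\partial/\partial u_i$, a field of type $\lambda$ is a polynomial $f$ of degree $s_i$ in $u_i$ obeying
\be u_i\cdot\partial_j f=0\ \ (i<j)\,,\qquad \partial_i\cdot\partial_j f=0\,,\qquad \slashed\partial_i f=0\ \ \text{(fermions)}\,. \label{young}\ee
For fermions, ``traceless'' will always include gamma traceless. Any polynomial is uniquely the sum of a traceless part and a pure trace, meaning a sum of terms with a left factor $u_i\cdot u_j$ or $\slashed u_i$. Equality modulo pure traces is written $\equiv$. We drop the label on the first row, $u=u_1$ and $\partial=\partial_1$, and define
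\be \gr=u\cdot\nabla\,,\qquad \dv_i=\partial_i\cdot\nabla\,,\qquad \dv=\dv_1\,,\qquad \cG f=\text{traceless part of }\gr f\,. \ee
The operator $\cG$ preserves \eqref{young} and adds one box to the top row.

The curvature acts as
\be [\nabla_\mu,\nabla_\nu]=H^2L_{\mu\nu}\,,\qquad L_{\mu\nu}=\sum_i\left(u_{i\mu}\partial_{i\nu}-u_{i\nu}\partial_{i\mu}\right)+\frac\epsilon2\gamma_{\mu\nu}\,. \label{curv}\ee
On a fermion of type $\nu$ this gives
\be \Dir^2=\Box-H^2\left(|\nu|+\tfrac14D(D-1)\right)\,. \label{lich}\ee
The quadratic Casimirs of the Lorentz algebra and of the isometry algebra $\mathfrak g$ are
\be C=-\tfrac12L_{\mu\nu}L^{\mu\nu}\,,\qquad \cC=C-\Box/H^2\,. \ee
Their values on a Lorentz type $\nu$, and on a finite dimensional representation $\alpha=[\alpha_1,\ldots,\alpha_{p+1}]$ of $\mathfrak g$, are
\be
\begin{aligned}
C(\nu)&=\sum_i\nu_i(\nu_i+D-2i+\epsilon)+\tfrac\epsilon8D(D-1)\,,\\
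\cC(\alpha)&=\sum_a\alpha_a(\alpha_a+D+1-2a+\epsilon)+\tfrac\epsilon8D(D+1)\,.
\end{aligned}\label{casvalues}
\ee
Spinor labels are left implicit, and a tableau stands for both chiralities when there are two. Since $\cC$ is made of Lie derivatives along Killing vectors, it commutes with every covariant operator.

The level $k$ shift symmetric field of type $\lambda$ obeys \cite{Bonifacio:2018zex,Hinterbichler:2022vcc,Bonifacio:2023prb}
\be
\dv_i\phi=0\,,\qquad
\begin{cases}
\Box\phi=-H^2\left[r(r+D-1)-|\lambda|\right]\phi\,, & \epsilon=0\,,\\[2pt]
\Dir\phi=m\phi\,,\quad m^2=-H^2\left(r+D/2\right)^2\,, & \epsilon=1\,.
\end{cases}\label{eom}
\ee
By \eqref{lich} and \eqref{casvalues}, in both cases
\be \dv_i\phi=0\,,\qquad \cC\phi=\cC(R_0)\,\phi\,,\qquad R_0=[r,s_1,\ldots,s_p]\,. \label{tsol}\ee
We call a type $\lambda$ field obeying \eqref{tsol} a \emph{transverse solution}. For bosons this is the same as \eqref{eom}. For fermions, $\{\slashed\partial_i,\Dir\}=2\dv_i$ shows that $\Dir$ preserves the transverse solutions, and it squares to $m^2\neq0$ on them. They are therefore the sums of solutions of \eqref{eom} with masses $m$ and $-m$.

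\subsection{Field strengths}\label{towersec}

To a transverse solution we attach the tower $\phi_n=\cG^{n-s}\phi$, $n\geq s$, whose members have type $[n,s_2,\ldots,s_p]$. The field strength is $F=\phi_{r+1}$. Define
\be d_n=D+2n-2+2\epsilon\,,\qquad y_n=\Big(n+\frac{D-1+\epsilon}{2}\Big)^2\,, \ee
so that $d_{n-1}=d_n-2$ and $y_n-y_{n-1}=d_n-\epsilon$.

\begin{lemma}\label{tower}
For $n\geq s$ we have $\dv_i\phi_n=0$ for $i\geq2$, and
\begin{align}
\phi_{n+1}&=\gr\phi_n-\frac1{d_n}\left(u^2\dv\phi_n+\epsilon\,\slashed u\Dir\phi_n\right)\,,\label{Gformula}\\
\dv\phi_{n+1}&=b_n\phi_n\,,\qquad b_n=-\frac{H^2}{d_n}\,(y_n-y_{s-1})(y_r-y_n)\,.\label{bformula}
\end{align}
\end{lemma}

\begin{proof}
Set $\phi_{s-1}=0$ and $b_{s-1}=0$. Suppose that $\dv\phi_n=b_{n-1}\phi_{n-1}$ and that $\dv_i\phi_n=0$ for $i\geq2$, as is true at $n=s$. Write $f=\phi_n$.

To prove \eqref{Gformula} we must show that its right hand side is traceless. For the first row this follows from
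\be
\begin{aligned}
\epsilon=0:&\quad \partial^2\gr f=2\dv f\,,\qquad \partial^2(u^2\dv f)=2d_n\dv f\,,\\
\epsilon=1:&\quad \slashed\partial\gr f=\Dir f\,,\qquad \slashed\partial(u^2\dv f+\slashed u\Dir f)=d_n\Dir f\,.
\end{aligned}
\ee
The traces involving other rows either commute through to $f$ or produce multiples of $u\cdot\partial_if$ and $\dv_if$ with $i\geq2$, which vanish.

Taking the divergence of \eqref{Gformula} gives
\be d_n\dv\phi_{n+1}\equiv d_n[\dv,\gr]f-\epsilon\Dir^2f+d_{n-1}b_{n-1}f\,. \label{divstep}\ee
From \eqref{curv} and \eqref{young},
\be [\dv,\gr]f=\left(\Box+H^2u^\nu\partial^\mu L_{\mu\nu}\right)f=\left(\Box+H^2\left[n(n+D-2)+\tfrac12\epsilon n-\sigma\right]\right)f\,. \ee
The value of $\Box$ is fixed by $\cC f=\cC(R_0)f$. In terms of
\be
\begin{aligned}
Y_n&=y_r+y_{s-1}-y_n-y_{n-1}\\
&=r(r+D-1+\epsilon)+s(s+D-3+\epsilon)-2n(n+D-2+\epsilon)\,,
\end{aligned}
\ee
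it is $\Box f=-H^2\left[Y_n+n(n+D-2+\epsilon)-\sigma+\epsilon D/4\right]f$. Hence
\be [\dv,\gr]f=-H^2\left(Y_n+\tfrac14\epsilon d_n\right)f\,,\qquad \epsilon\Dir^2f=-\epsilon H^2\left(Y_n+\tfrac14d_n^2\right)f\,. \ee
Both sides of \eqref{divstep} are now traceless, so they are equal. Thus $\dv\phi_{n+1}=b_n\phi_n$ with
\be d_nb_n-d_{n-1}b_{n-1}=-H^2(y_n-y_{n-1})Y_n\,, \ee
and \eqref{bformula} solves this recursion. Finally, for $i\geq2$ the identity $[\dv,u\cdot\partial_i]=\dv_i$ gives $\dv_i\phi_{n+1}=-b_n\,u\cdot\partial_i\phi_n=0$.
\end{proof}

Since $b_r=0$, the field strength is divergenceless in all its indices. The earlier coefficients $b_s,\ldots,b_{r-1}$ are non-zero.

\subsection{Branches}

The CKTs that we pair with $F$ are the fields $\xi$ of type $[r,s_2,\ldots,s_p]$ obeying
\be \cG\xi=0\,. \label{ckt}\ee
They include the symmetric CKTs, the conformal Killing--Yano forms and their mixed symmetry versions \cite{Howe}, and the twistor spinors. On a simply connected conformally flat space with $D\geq3$, the solutions of \eqref{ckt} form the finite dimensional representation $[r,r,s_2,\ldots,s_p]$ of the conformal algebra, with one copy for each irreducible Lorentz component of $\xi$ \cite{CSS,BCEG}. Restricting to $\mathfrak g$ splits them into the branches
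\be [r,l_1,\ldots,l_p]\,,\qquad r\geq l_1\geq s_2\geq l_2\geq\cdots\geq s_p\geq l_p\geq0\,. \label{branches}\ee
For a single row these are the branches $[r,l]$ of \cite{HSY}. One of the branches is always $R_0$, and we now describe it.

By Frobenius reciprocity, an irreducible representation $\alpha$ of $\mathfrak g$ occurs among the fields of an irreducible Lorentz type $\nu$ as often as $\nu$ occurs in $\alpha$. The branching rule for orthogonal algebras is multiplicity free, and says that $\nu$ occurs when
\be \alpha_1\geq\nu_1\geq\alpha_2\geq\nu_2\geq\cdots\,. \label{interlace}\ee
Let $\cM$ be the space of type $\lambda$ fields that transform in $R_0$. We call them the \emph{modes}. Every Lorentz type in $R_0$ has at least $|\lambda|$ boxes and a top row of length at most $r$. A mode therefore obeys
\be \dv_i\zeta=0\,,\qquad \cG^{k+1}\zeta=0\,, \ee
so it is a transverse solution with vanishing field strength. For bosons the modes are the shifts $\delta\phi$ of \cite{Bonifacio:2018zex,Hinterbichler:2022vcc}. For fermions $\cM=\cM_+\oplus\cM_-$, with $\Dir=\pm m$ on $\cM_\pm$. A reflection anticommutes with $\Dir$ and exchanges the two halves, so both are non-zero.

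The map
\be \zeta\mapsto\xi=\cG^k\zeta=\zeta_r \label{modemap}\ee
sends modes to CKTs. It is injective, because $\dv^k\zeta_r=b_s\cdots b_{r-1}\zeta$. By \eqref{interlace}, $R_0$ occurs equally often in types $\lambda$ and $[r,s_2,\ldots,s_p]$. Thus \eqref{modemap} is a bijection from $\cM$ onto the branch $R_0$.

\section{Noether Currents}\label{noethersec}

We pair polynomials by $\la P,Q\ra=P(\partial_i)Q(u_i)|_{u_i=0}$. On type $\nu$ this is $\prod_i\nu_i!$ times the full contraction of indices. The adjoint of $u_i^\mu$ is $\partial_i^\mu$, so traceless polynomials are orthogonal to pure traces. For fermions the second argument is a conjugate (row) spinor, on which the gamma matrices act by transposition, so that $\la\gamma^\mu P,Q\ra=\la P,\gamma^\mu Q\ra$. Everything in the previous section applies equally to row spinors. From now on $\zeta$ and $\xi$ occupy the second slot.

Define the Wronskian
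\be w^\mu[P,Q]=\la\nabla^\mu P,Q\ra-\la P,\nabla^\mu Q\ra\,. \ee
For fermions, writing $\gamma^{\mu\nu}=\gamma^\mu\gamma^\nu-g^{\mu\nu}=g^{\mu\nu}-\gamma^\nu\gamma^\mu$ gives the Gordon identity
\be \la\gamma^\mu\Dir P,Q\ra-\la\gamma^\mu P,\Dir Q\ra=w^\mu[P,Q]+\nabla_\nu\la\gamma^{\mu\nu}P,Q\ra\,. \label{gordon}\ee
With $N=\prod_{i\geq2}s_i!$, the Noether currents are
\be
\cJ^\mu[\phi,\zeta]=\frac1{s!\,N}
\begin{cases}
-w^\mu[\phi,\zeta]\,, & \epsilon=0\,,\ \ \zeta\in\cM\,,\\[2pt]
\la\gamma^\mu\phi,\zeta\ra\,, & \epsilon=1\,,\ \ \zeta\in\cM_-\,.
\end{cases}\label{noether}
\ee
For one row the bosonic expression is \eqref{noetherintro}, which is derived from the Lagrangian in \cite{HSY}. The fermionic one is the usual $\bar\zeta\gamma^\mu\phi$ generated by a shift of the conjugate field, whose equation is $\Dir=-m$ in our conventions. For general $\lambda$ we take \eqref{noether} as the definition. The proposition below shows that nothing is lost: the shift currents of any invariant quadratic action for \eqref{eom} form a finite multiplet linear in $\phi$, and so must be of this form up to improvement.

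\subsection{Casimir operators}

Let $\cZ$ be the algebra generated by the traces of even powers of the matrix of isometry generators, acting by Lie derivatives. By the Harish-Chandra isomorphism \cite{Molev}, the eigenvalues $Z(\alpha)$ of its elements are exactly the symmetric polynomials in the squares of
\be x_a(\alpha)=\alpha_a+\frac{D+1+\epsilon}{2}-a\,,\qquad a=1,\ldots,p+1\,. \ee
The $x_a$ are non-negative and strictly decreasing, so $\cZ$ distinguishes any two tableaux.

\begin{lemma}\label{casimir}
\emph{(a)} Let $B^\mu[P,Q]$ be a covariant bilinear current that is conserved for $P$ and $Q$ in two isometry invariant spaces of fields. Then $B[ZP,Q]\simeq B[P,ZQ]$ for all $Z\in\cZ$, with an improvement term built from $P$, $Q$ and their derivatives.

\emph{(b)} Every transverse solution obeys $Z\phi=Z(R_0)\phi$ for all $Z\in\cZ$.

\emph{(c)} There is a $Z_\perp\in\cZ$ with $Z_\perp(R_0)=1$ such that $\dv_iZ_\perp\chi=0$ for every field $\chi$ of type $\lambda$.
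\end{lemma}

\begin{proof}
(a) For a Killing vector $K$, covariance and conservation give
\be B^\mu[\mathcal L_KP,Q]+B^\mu[P,\mathcal L_KQ]=\mathcal L_KB^\mu=\nabla_\nu\left(K^\nu B^\mu-K^\mu B^\nu\right)\,. \ee
We can therefore move the generators in $Z$ from $P$ to $Q$ one at a time. This reverses their order and signs, which replaces the eigenvalue on each representation by that on its dual. A representation and its dual have the same $x_a^2$, so $Z$ is unchanged.

(b) It suffices to treat solutions of \eqref{eom}, with either sign of $m$. At a given point, the Killing vectors that vanish there act through $L_{\mu\nu}$. For those whose derivative vanishes there, symmetrized products act as symmetrized covariant derivatives. After reordering the generators, $Z\phi$ is thus a sum of terms $\nabla^q\phi$, with indices permuted and contracted using the metric and gamma matrices, and with constant coefficients.

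Since $Z\phi$ is traceless, we may project each term onto its traceless part. This removes the terms in which a metric carries two free indices or a gamma matrix carries one. In the other terms all free indices sit on $\nabla^q\phi$, so $q$ of its indices are contracted. Suppose $q>0$. Commuting derivatives, at the cost of terms with smaller $q$, turns one such contraction into a trace, a divergence, $\Box$ or $\Dir$ acting directly on $\phi$. The equations of motion then remove the term or lower $q$. By induction only index permutations of $\phi$ remain, and after Young projection these are multiples of $\phi$. So $Z\phi=z\phi$ with $z$ independent of the solution. Evaluating on a mode gives $z=Z(R_0)$.

(c) The divergences of $\chi$ consist of the types obtained by removing one box from some row $j$ of $\lambda$. On the sphere, fields of such a type can be expanded in irreducible representations $\alpha$. By \eqref{interlace}, each has $s_{j+1}\leq\alpha_{j+1}<s_j$, where $s_{p+1}=0$. Hence $x_{j+1}(\alpha)$ belongs to the finite set
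\be T=\left\{t+\tfrac12(D-1+\epsilon)-j\ :\ 1\leq j\leq p\,,\ \ t\in\mathbb Z\,,\ \ s_{j+1}\leq t<s_j\right\}\,. \ee
An element of $T$ with label $j$ is non-negative, smaller than $x_{j+1}(R_0)$ and, if $j<p$, larger than $x_{j+2}(R_0)$. It therefore differs from every $x_a(R_0)$, and we can define $Z_\perp$ by
\be Z_\perp(\alpha)=\prod_{\tau\in T}\prod_{a=1}^{p+1}\frac{x_a(\alpha)^2-\tau^2}{x_a(R_0)^2-\tau^2}\,. \ee
This operator annihilates all fields of the shortened types on the sphere, so its coefficients as a differential operator on those types vanish. The covariant expression for these coefficients, described in (b), does not depend on the signature. They therefore vanish on (A)dS too, and $\dv_iZ_\perp\chi=Z_\perp\dv_i\chi=0$.
\end{proof}

\subsection{Non-triviality and completeness}

The expression \eqref{noether} remains conserved if $\zeta$ is replaced by any solution $\theta$ of \eqref{eom}, with mass $-m$ for fermions. Call these the conjugate solutions.

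\begin{proposition}
The current $\cJ[\phi,\theta]$ is non-trivial for every conjugate solution $\theta\neq0$. Every local conserved current linear in $\phi$ is equivalent to exactly one $\cJ[\phi,\theta]$. If the current belongs to a finite dimensional multiplet of $\mathfrak g$, then $\theta$ is a mode.
\end{proposition}

\begin{proof}
Let $\chi$ be a type $\lambda$ field subject only to the Klein--Gordon equation $E\chi=0$, where $E=\cC-\cC(R_0)$. Put $\Pi=Z_\perp$ for bosons and $\Pi=(\Dir+m)Z_\perp/2m$ for fermions. By lemma \ref{casimir}, $\Pi\chi$ solves \eqref{eom}, and $\Pi\phi=\phi$ on solutions of \eqref{eom}. The same lemma and \eqref{gordon} give
\be \cJ[\Pi\chi,\theta]\simeq\kappa\,w[Z_\perp\chi,\theta]\simeq\kappa\,w[\chi,Z_\perp\theta]=\kappa\,w[\chi,\theta]\,, \label{reduce}\ee
with a constant $\kappa\neq0$.

Choose a globally hyperbolic neighbourhood with a Cauchy surface $\Sigma$ through a point where $\theta\neq0$. The Cauchy data of $\chi$ are unconstrained, so we can take them to have compact support and to give $w[\chi,\theta]$ a non-zero charge on $\Sigma$. Since $\Pi$ is a differential operator, $\Pi\chi$ also has compact support on $\Sigma$, and by \eqref{reduce} it carries non-zero $\cJ$ charge. A trivial current has zero charge on any such solution. This proves the first statement, and with it the uniqueness in the second.

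Now let $j^\mu[\phi]$ be any conserved current linear in $\phi$. Then $j^\mu[\Pi\chi]$ is conserved whenever $E\chi=0$. This equation is of Cauchy--Kovalevskaya form, so off shell $\nabla_\mu j^\mu[\Pi\chi]$ is a differential operator acting on $E\chi$. After integrating by parts, it equals $\la E\chi,\theta'\ra$, for some $\theta'$, plus the divergence of a current that vanishes on shell. For $\la E\chi,\theta'\ra$ to be a divergence we need $E\theta'=0$, and it is then the divergence of a multiple of $w[\chi,\theta']$. What remains is identically conserved and linear in $\chi$, and so is an improvement term \cite{Wald}. Rescaling $\theta'$ and setting $\chi=\phi$, we obtain
\be j[\phi]\simeq w[\phi,\theta']=w[Z_\perp\phi,\theta']\simeq w[\phi,Z_\perp\theta']\,. \ee
Here $Z_\perp\theta'$ is a transverse solution. For fermions, \eqref{gordon} shows that its part with mass $+m$ contributes trivially and that its part with mass $-m$ gives a current of the form \eqref{noether}. This proves the second statement.

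The bijection between classes of currents and conjugate solutions commutes with $\mathfrak g$. A finite multiplet of currents therefore gives a finite dimensional representation of solutions. By lemma \ref{casimir}(b), each of its irreducible parts has the Casimir eigenvalues of $R_0$, so it lies in $\cM$.
\end{proof}

\section{Correspondence}\label{corrsec}

For a general field, the CKT current is formed by leaving one index of the top row of $F$ free and contracting the rest with $\xi$,
\be J^\mu=\frac{W^\mu}{(r+1)!\,N}\,,\qquad W^\mu=\la\partial^\mu F,\xi\ra\,. \label{Jdef}\ee
For one row this is \eqref{cktintro}. It is conserved because $\nabla_\mu W^\mu=\la\dv F,\xi\ra+\la F,\cG\xi\ra=0$.

\begin{theorem}
Let $\phi$ be a shift symmetric boson or fermion of any type $\lambda$ and level $k$, in dimension $D\geq3$.
\begin{enumerate}
\item[(i)] If $\xi$ lies in a branch other than $R_0$, then $J$ is trivial. For fermions, $J$ is also trivial if $\xi=\cG^k\zeta$ with $\zeta\in\cM_+$. In both cases the improvement term can be built from $F$, $\xi$ and their derivatives, and so is shift invariant.
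\item[(ii)] If $\xi=\cG^k\zeta$, with $\zeta\in\cM$ for bosons or $\zeta\in\cM_-$ for fermions, then $J\simeq c\,\cJ[\phi,\zeta]$. For bosons $c$ is given by \eqref{cboson}, and for fermions
\be c=\frac{2m}{D+2r}\,\frac{s!\,k!\,(k+1)!}{(s+k+1)!}\,H^{2k}\prod_{j=0}^{k}(D+2s-1+2j)\,. \label{cfermion}\ee
These currents are non-trivial for all $\zeta\neq0$.
\end{enumerate}
\end{theorem}

The prefactor $2m/(D+2r)$ is $\pm iH$ on dS and $\pm1/L$ on AdS. The rest of this section proves the theorem.

\subsection{An integration by parts identity}

For any $P$ and $Q$, define
\be I^{\mu\nu}[P,Q]=\la\partial^\mu\nabla^\nu P,Q\ra-\la\partial^\mu P,\nabla^\nu Q\ra-(\mu\leftrightarrow\nu)\,. \label{Idef}\ee
We claim that
\be \nabla_\nu I^{\mu\nu}[P,Q]=H^2\left(\la\partial^\mu P,\cC Q\ra-\la\partial^\mu\cC P,Q\ra\right)-w^\mu[\dv P,Q]-w^\mu[P,\gr Q]\,. \label{master}\ee
The first two terms in \eqref{Idef} have divergence $\la\partial^\mu\Box P,Q\ra-\la\partial^\mu P,\Box Q\ra$. For the other two we commute derivatives using \eqref{curv}. Since $L_{\mu\nu}$ is antisymmetric under the pairing,
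\be
\begin{aligned}
&\nabla_\nu\left(\la\partial^\nu\nabla_\mu P,Q\ra-\la\partial^\nu P,\nabla_\mu Q\ra\right)\\
&\qquad=w_\mu[\dv P,Q]+w_\mu[P,\gr Q]+H^2\la\{L_{\nu\mu},\partial^\nu\}P,Q\ra\,.
\end{aligned}
\ee
Now $\{L_{\nu\mu},\partial^\nu\}=\partial_\mu C-C\partial_\mu$, and $C$ is symmetric under the pairing. Subtracting, and using $\Box-H^2C=-H^2\cC$, gives \eqref{master}.

\subsection{The trivial branches}

Put $P=F$ and $Q=\xi$ in \eqref{master}, with $\xi$ in a branch $\alpha$. Both Wronskians vanish, because $\dv F=0$ and $\gr\xi$ is a pure trace. This leaves
\be \nabla_\nu I^{\mu\nu}[F,\xi]=H^2\left(\cC(\alpha)-\cC(R_0)\right)W^\mu\,. \label{trivial}\ee
For a field with one row and $\alpha=[r,l]$, we obtain
\be W^\mu=\frac{\nabla_\nu I^{\mu\nu}[F,\xi]}{H^2\,(l-s)(l+s+D-3+\epsilon)}\,,\qquad l\neq s\,, \label{trivialsym}\ee
and the denominator is non-zero for $D\geq3$. This one formula covers every branch $l\neq s$, at all spins and levels.

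With more rows, the quadratic Casimirs of $\alpha\neq R_0$ and $R_0$ can coincide. There is nevertheless always a $Z\in\cZ$ with $Z(\alpha)\neq Z(R_0)$. By lemma \ref{casimir}(b), $ZF=Z(R_0)F$. Lemma \ref{casimir}(a), applied to $B=W[F,\xi]$, then gives
\be \left(Z(\alpha)-Z(R_0)\right)W\simeq0\,, \ee
with an improvement term built from $F$ and $\xi$. This proves (i) for all branches other than $R_0$.

\subsection{The shift branch}

Let $\xi=\zeta_r$ with $\zeta\in\cM$. Lemma \ref{tower} applies to both towers $\phi_n$ and $\zeta_n$, with the same coefficients $b_n$. For $s\leq n\leq r$ define
\be w_n^\mu=w^\mu[\phi_n,\zeta_n]\,,\qquad W_n^\mu=\la\partial^\mu\phi_{n+1},\zeta_n\ra-\la\phi_n,\partial^\mu\zeta_{n+1}\ra\,. \ee
Since $\zeta_{r+1}=0$, we have $W_r=W$. Our aim is to relate this to $w_s=w[\phi,\zeta]$. The improvement terms will be
\be
\begin{aligned}
I_n^{\mu\nu}&=I^{\mu\nu}[\phi_n,\zeta_{n-1}]\,,\qquad I_s^{\mu\nu}=0\,,\\
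U_n^{\mu\nu}&=d_n\left(\la\partial^\mu\phi_n,\partial^\nu\zeta_n\ra-\la\partial^\nu\phi_n,\partial^\mu\zeta_n\ra\right)-\epsilon\la\gamma^{\mu\nu}\phi_n,\zeta_n\ra\,.
\end{aligned}
\ee

The two towers have the same value of $\cC$, so \eqref{master} gives a first recursion,
\be w_n^\mu=-b_{n-1}w_{n-1}^\mu-\nabla_\nu I_n^{\mu\nu}\,,\qquad n>s\,. \label{rec1}\ee
For a second one, apply $\partial^\mu$ to \eqref{Gformula} and pair the result with the traceless $\zeta_n$:
\be
\begin{aligned}
\la\partial^\mu\phi_{n+1},\zeta_n\ra={}&\la\nabla^\mu\phi_n,\zeta_n\ra+\la\partial^\mu\nabla_\nu\phi_n,\partial^\nu\zeta_n\ra\\
&-\frac1{d_n}\left(2\la\dv\phi_n,\partial^\mu\zeta_n\ra+\epsilon\la\gamma^\mu\Dir\phi_n,\zeta_n\ra\right)\,.
\end{aligned}\label{expand}
\ee
We get $W_n$ by subtracting the same expression with $\phi$ and $\zeta$ exchanged. Let
\be T_n^\mu=\la\dv\phi_n,\partial^\mu\zeta_n\ra-\la\partial^\mu\phi_n,\dv\zeta_n\ra=-b_{n-1}W_{n-1}^\mu\,, \ee
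which is zero for $n=s$. After the subtraction, the four terms of \eqref{expand} give, in order,
\be
\begin{gathered}
w_n^\mu\,,\qquad T_n^\mu+\nabla_\nu\left(\la\partial^\mu\phi_n,\partial^\nu\zeta_n\ra-\la\partial^\nu\phi_n,\partial^\mu\zeta_n\ra\right)\,,\\
-\frac2{d_n}T_n^\mu\,,\qquad -\frac\epsilon{d_n}\left(w_n^\mu+\nabla_\nu\la\gamma^{\mu\nu}\phi_n,\zeta_n\ra\right)\,,
\end{gathered}
\ee
where the last uses \eqref{gordon}. Adding them up,
\be d_nW_n^\mu=(y_n-y_{n-1})\,w_n^\mu-d_{n-1}b_{n-1}W_{n-1}^\mu+\nabla_\nu U_n^{\mu\nu}\,. \label{rec2}\ee

Both recursions telescope once they are multiplied by
\be \beta_n=\prod_{j=n}^{r-1}(-b_j)\,,\qquad \beta_r=1\,. \ee
Indeed, \eqref{rec1} and \eqref{rec2} give
\be \beta_nw_n^\mu=\beta_sw_s^\mu-\sum_{j=s}^n\beta_j\nabla_\nu I_j^{\mu\nu}\,,\qquad d_rW^\mu=\sum_{n=s}^r\beta_n\left[(y_n-y_{n-1})w_n^\mu+\nabla_\nu U_n^{\mu\nu}\right]\,. \ee
Substituting the first into the second yields the exact on shell identity
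\be \boxed{\,W^\mu=\frac{(y_r-y_{s-1})\beta_s}{d_r}\,w^\mu[\phi,\zeta]+\frac1{d_r}\nabla_\nu\sum_{n=s}^r\beta_n\Big[U_n^{\mu\nu}-(y_r-y_{n-1})I_n^{\mu\nu}\Big]\,} \label{closed}\ee

To evaluate the coefficient of $w$, set $n=s+j$ and use
\be
\begin{aligned}
y_n-y_{s-1}&=(j+1)(D+2s+\epsilon-2+j)\,,\\
y_r-y_n&=(k-j)(D+2s+\epsilon-1+k+j)\,.
\end{aligned}
\ee
Then \eqref{bformula} gives
\be \frac{(y_r-y_{s-1})\beta_s}{d_r}=H^{2k}\,k!\,(k+1)!\ \frac{\prod_{j=0}^{2k}(D+2s+\epsilon-2+j)}{\prod_{j=0}^{k}(D+2s+2\epsilon-2+2j)}\,. \label{coefficient}\ee
For bosons the denominator cancels every second factor of the numerator, leaving $\prod_{j=0}^{k-1}(D+2s-1+2j)$. The normalizations in \eqref{noether} and \eqref{Jdef} supply the further factor $-s!/(r+1)!$, and we arrive at \eqref{cboson}. The current is non-trivial by the proposition. This proves (ii) for bosons.

\subsection{Fermions}

For $\epsilon=1$ the ratio of products in \eqref{coefficient} is $\prod_{j=0}^{k}(D+2s-1+2j)/(D+2r)$. If $\zeta\in\cM_-$, the Gordon identity reads
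\be w^\mu[\phi,\zeta]=2m\la\gamma^\mu\phi,\zeta\ra-\nabla_\nu\la\gamma^{\mu\nu}\phi,\zeta\ra\,. \ee
Inserting this into \eqref{closed} gives \eqref{cfermion}, and the proposition again gives non-triviality.

If $\zeta\in\cM_+$, the left hand side of \eqref{gordon} vanishes, so $w$ and $J$ are trivial. It remains to find a shift invariant improvement term for this case. The commutator $[\Dir,\gr]=H^2\gamma^\mu u^\nu L_{\mu\nu}$ produces only pure traces. Acting with $\Dir$ on \eqref{Gformula} therefore gives $\Dir\phi_{n+1}\equiv(d_{n-1}/d_n)\gr\Dir\phi_n$, and by induction
\be \Dir\phi_n\equiv m\,\frac{d_{s-1}}{d_{n-1}}\,\phi_n\,. \ee
The same holds for $\zeta_n$. For $F=\phi_{r+1}$ it is an equality, since $F$ is divergenceless and so $\Dir F$ is traceless. Next, \eqref{Gformula} with $\zeta_{r+1}=0$ implies $\la\gamma^\mu F,\gr\xi\ra=(2/d_r)\la\partial^\mu F,\Dir\xi\ra$. Hence
\be
\begin{aligned}
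\nabla_\nu\left(\la\gamma^\nu\partial^\mu F,\xi\ra-\la\gamma^\mu\partial^\nu F,\xi\ra\right)&=\la\partial^\mu\Dir F,\xi\ra+\frac{d_{r-1}}{d_r}\la\partial^\mu F,\Dir\xi\ra\\
&=2m\,\frac{D+2s-2}{D+2r}\,W^\mu\,.
\end{aligned}
\ee
The coefficient is non-zero, and the proof of the theorem is complete.\hfill$\square$

\medskip
For symmetric tensors, the theorem says that the branch $[r,l]$ gives non-trivial currents for the field with $s=l$ and $k=r-l$, and for no other. Each branch is thus used exactly once, as conjectured in \cite{HSY}. With several rows this statement needs a change. A representation $[r,l_1,\ldots,l_p]$ can appear among the CKTs of several different shapes, and it is used only in the shape $[r,l_2,\ldots,l_p]$, by the field of type $[l_1,\ldots,l_p]$ and level $r-l_1$. It is each representation of the isometry algebra that is used exactly once.

\section{Examples}

\paragraph{Symmetric tensors.} Table \ref{ctable} lists \eqref{cboson} for the eight cases tabulated in \cite{HSY}. All eight values agree with the ones found there.

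\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & $r=1$ & $r=2$ & $r=3$\\ \hline
$s=0$ & $-(D-1)H^2$ & $-2(D^2-1)H^4$ & $-6(D^2-1)(D+3)H^6$\\ \hline
$s=1$ & $-\frac12$ & $-\frac13(D+1)H^2$ & $-\frac12(D+1)(D+3)H^4$\\ \hline
$s=2$ & & $-\frac13$ & $-\frac16(D+3)H^2$\\ \hline
\end{tabular}
\caption{The constant $c$ for symmetric tensors of low spin and level.}
\label{ctable}
\end{table}

The improvement terms can be read off from \eqref{closed}. For the $k=1$ and $k=2$ scalars it gives, respectively,
\be
\begin{aligned}
J^\mu&=-(D-1)H^2\cJ^\mu+2\nabla_\nu\big(\nabla^{[\mu}\phi\nabla^{\nu]}\zeta\big)\,,\\
J^\mu&=-2(D^2-1)H^4\cJ^\mu+2\nabla_\nu\big(\nabla^\rho\nabla^{[\mu}\phi\,\nabla_\rho\nabla^{\nu]}\zeta+DH^2\nabla^{[\mu}\phi\nabla^{\nu]}\zeta\big)\,.
\end{aligned}
\ee
The first is eq.~(1.24) of \cite{HSY}. Both match table 1 of that paper, up to the overall sign of the improvement tensor.

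\paragraph{The 2-form.} Take $\lambda=[1,1]$ and $k=0$ in $D\geq5$, so that $F_{\mu\rho,\nu}=\nabla_{(\mu}B_{\rho)\nu}$ and $J^\mu=F^{\mu\rho,\nu}\xi_{\rho\nu}$. The CKTs are the conformal Killing--Yano 2-forms. The branch $[1,1,1]$ consists of the Killing--Yano forms, and for these
\be J^\mu=-\tfrac12\cJ^\mu+\nabla_\rho\big(B^{[\mu}{}_\nu\,\xi^{\rho]\nu}\big)\,. \ee
The branch $[1,1,0]$ consists of the closed forms. Here \eqref{trivial} reads $\nabla_\nu I^{\mu\nu}=-(D-4)H^2W^\mu$, so these currents are trivial.

\paragraph{A degenerate branch.} Take the boson $\lambda=[3,3]$ with $k=1$ in $D=5$. The shift branch $[4,3,3]$ has $x_a=(6,4,3)$, and the branch $[4,4,0]$ has $x_a=(6,5,0)$. The sums $\sum_ax_a^2$ are equal, so \eqref{trivial} is empty. The sums $\sum_ax_a^4$ differ, so the quartic Casimir shows that the $[4,4,0]$ currents are trivial.

\paragraph{The Goldstino.} For a spin $1/2$ field with $k=0$ we have $m^2=-H^2D^2/4$ and $F_\mu=\nabla_\mu\phi-\frac mD\gamma_\mu\phi$. The CKTs are the twistor spinors, and $J^\mu=\bar\xi F^\mu$. There is a single branch, whose halves $\cM_\pm$ are the Killing spinors obeying $\nabla_\mu\bar\xi=\pm\frac mD\bar\xi\gamma_\mu$. They give
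\be
J^\mu=
\begin{cases}
-\nabla_\nu\left(\bar\xi\gamma^{\mu\nu}\phi\right)\,, & \bar\xi\in\cM_+\,,\\[4pt]
\dfrac{2m(D-1)}{D}\,\bar\xi\gamma^\mu\phi-\nabla_\nu\left(\bar\xi\gamma^{\mu\nu}\phi\right)\,, & \bar\xi\in\cM_-\,,
\end{cases}
\ee
in agreement with \eqref{cfermion}. Only the Killing spinors that solve the conjugate field equation carry a charge.

\begin{thebibliography}{99}

\bibitem{Bonifacio:2018zex}
J.~Bonifacio, K.~Hinterbichler, A.~Joyce and R.~A.~Rosen, ``Shift Symmetries in (Anti) de Sitter Space,'' JHEP {\bf 02} (2019) 178, arXiv:1812.08167.

\bibitem{HSY}
K.~Hinterbichler, S.~Saha and T.~Yan, ``Conformal Killing Tensors, Noether Currents and Higher-Spin Shift Symmetries in (A)dS Space,'' arXiv:2602.10188.

\bibitem{Hinterbichler:2022vcc}
K.~Hinterbichler, ``Shift symmetries for $p$-forms and mixed symmetry fields on (A)dS,'' JHEP {\bf 11} (2022) 015, arXiv:2207.03494.

\bibitem{Bonifacio:2023prb}
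J.~Bonifacio and K.~Hinterbichler, ``Fermionic shift symmetries in (anti) de Sitter space,'' JHEP {\bf 04} (2024) 100, arXiv:2312.06743.

\bibitem{BW}
A.~Borel and N.~Wallach, {\it Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, 2nd ed., AMS (2000), chapter I.

\bibitem{Hallowell:2005np}
K.~Hallowell and A.~Waldron, ``Constant curvature algebras and higher spin action generating functions,'' Nucl.\ Phys.\ B {\bf 724} (2005) 453, arXiv:hep-th/0505255.

\bibitem{Hinterbichler:2024vyv}
K.~Hinterbichler, ``Dualities among massive, partially massless and shift symmetric fields on (A)dS,'' JHEP {\bf 06} (2024) 033, arXiv:2402.16938.

\bibitem{Branson}
T.~Branson, ``Stein--Weiss operators and ellipticity,'' J.\ Funct.\ Anal.\ {\bf 151} (1997) 334.

\bibitem{Kuzenko:2019}
S.~M.~Kuzenko and M.~Ponds, ``Spin projection operators in (A)dS and partial masslessness,'' arXiv:1910.10440.

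\bibitem{Hutchings:2021}
D.~Hutchings, S.~M.~Kuzenko and M.~Ponds, ``AdS (super)projectors in three dimensions and partial masslessness,'' arXiv:2107.12201.

\bibitem{Hutchings:2024}
D.~Hutchings and M.~Ponds, ``Spin-$(s,j)$ projectors and gauge-invariant spin-$s$ actions in maximally symmetric backgrounds,'' arXiv:2401.04523.

\bibitem{Farnsworth:2024yeh}
K.~Farnsworth, K.~Hinterbichler and S.~Saha, ``Hidden conformal symmetry of the discrete series scalars in dS$_2$,'' Phys.\ Rev.\ D {\bf 111} (2025) 105002, arXiv:2410.19041.

\bibitem{Lindwasser}
L.~W.~Lindwasser, ``Revealing the conformal symmetry of the discrete series scalars in dS$_2$,'' arXiv:2607.21514.

\bibitem{Howe}
P.~S.~Howe and U.~Lindstr\"om, ``Some remarks on (super)-conformal Killing-Yano tensors,'' arXiv:1808.00583.

\bibitem{CSS}
A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek, ``Bernstein--Gelfand--Gelfand sequences,'' Ann.\ of Math.\ {\bf 154} (2001) 97.

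\bibitem{BCEG}
T.~Branson, A.~\v{C}ap, M.~Eastwood and A.~R.~Gover, ``Prolongations of geometric overdetermined systems,'' Int.\ J.\ Math.\ {\bf 17} (2006) 641, arXiv:math/0402100.

\bibitem{Molev}
A.~Molev, {\it Yangians and Classical Lie Algebras}, AMS (2007), chapter 7.

\bibitem{Wald}
R.~M.~Wald, ``On identically closed forms locally constructed from a field,'' J.\ Math.\ Phys.\ {\bf 31} (1990) 2378.

\end{thebibliography}

\end{document}
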